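\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Ginzburg-Landau theory of multicritical glassy phases to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The glassy phases near a multicritical point are classified for a replica free energy with arbitrary zero-field invariants of arbitrary degree. For a positive cubic coupling the Parisi function is unique. Its possible sequences of jumps and continuous pieces are fixed by one integer and one sign, and every allowed sequence occurs. The scaling function follows from the best convex approximation of a polynomial. This corrects the phase diagram proposed for the cluster glass at a zero of the quartic coupling. The zero of the cubic coupling is solved within the quartic theory.
\end{abstract}
\maketitle

A frustrated magnet can freeze in more than one way. In mean field theory the possibilities are told apart by the Parisi function $q(x)$~\cite{Parisi}. It may be constant (the Edwards-Anderson or EA phase), have $k$ steps ($k$RSB), rise continuously (the SG phase), or combine jumps with continuous pieces. The shape just below the transition is decided by a Ginzburg-Landau (GL) expansion in the replica overlaps.

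At a generic transition the sign of one combination of quartic couplings chooses between a continuous and a discrete $q(x)$~\cite{GKS,GE,HR}. Effects of quintic terms were studied in Ref.~\cite{YM}. Nieuwenhuizen and van Duin~\cite{NvD} argued that in site-disordered magnets the cubic or the quartic prefactor can pass through zero as the concentration is varied. Going up to sixth order, they proposed phase diagrams for both points, with two new phases, SG~$III$ and SG~$IV$. All these analyses truncate the expansion and compare solutions of selected shapes.

More is known for particular models. Crisanti and Leuzzi found 2RSB in spherical mixtures, and also a phase called 1-FRSB with a continuous piece and a jump~\cite{CL}. For these mixtures Jagannath and Tobasco proved a rule of signs that limits the shape of $q(x)$~\cite{JT}, and Zhou bounded the number of steps at zero temperature~\cite{Zhou}. Aronow and Lopatto recently constructed Ising models with $k$RSB for every $k$~\cite{AL}. The spherical bounds rest on an explicit local form of the free energy, which a general GL theory lacks. To our knowledge it has remained open which phases can meet at a point of given degeneracy, and whether the omitted invariants change the answer. We settle both questions here.

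Let $q_{\alpha\beta}$ be a symmetric $n\times n$ matrix with zero diagonal. A connected graph $\Gamma$, with multiple edges allowed but no self-loops, defines the invariant
$I_\Gamma=n^{-1}\sum_{\alpha_1,\alpha_2,\ldots}\prod_{ij\in\Gamma}q_{\alpha_i\alpha_j}$.
A {\it cut} is the set of edges between two complementary nonempty groups of vertices. In zero field we admit the graphs in which every cut has at least two edges. The free energy, in units of the temperature, is
\begin{equation}\label{F}
F=-\frac1n\Big[\frac\tau2\,{\rm tr}\,q^2+\frac w6\,{\rm tr}\,q^3+\frac u6\sum_{\alpha\beta}q_{\alpha\beta}^3\Big]-\sum_\Gamma c_\Gamma I_\Gamma ,\qquad w>0 .
\end{equation}
The last sum contains all admitted graphs with four or more edges, up to an arbitrary finite degree. We treat two classes. In the {\it even class} there is spin reversal symmetry, so all cuts have an even number of edges and $u=0$. In the {\it Potts class} all graphs are present, and $0<u\le w$ at the critical point.

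For $n\to0$ a Parisi matrix is described by the distribution $\mu$ of its overlaps. We put $x(t)=\mu[0,t]$, denote the top of the support by $q_1$, and define $L(t)=\langle\max(t,q)\rangle_\mu$, so that $L'=x$. The algebra of Parisi matrices~\cite{MP} gives
\begin{equation}\label{alg}
\frac1n\sum_{\alpha\beta}q^k_{\alpha\beta}=-\langle q^k\rangle,\qquad
\frac1n{\rm tr}\,q^k=(-1)^{k-1}k\int_0^\infty(L^{k-1}-t^{k-1})\,dt .
\end{equation}
As usual, equilibrium is defined as the maximum of $F$. We take it over all probability measures on $[0,\rho]$, with a small fixed cutoff $\rho$. Let $G(t)=\delta F/\delta\mu(t)$, with $G(0)=0$. A maximum exists by compactness and obeys the standard condition~\cite{Tal}
\begin{equation}\label{opt}
G\le G_*\ \text{ on }[0,\rho],\qquad G=G_*\ \text{ on the support of }\mu ,
\end{equation}
for some constant $G_*$. The paramagnet is $\mu=\delta_0$.

The degeneracy of a critical point, $\tau=0$, is measured with the trial state $\bar x\delta_0+(1-\bar x)\delta_{\bar q}$. We shall see that its $G$ is a polynomial in $t$, $\bar x$ and $\bar q$ for $t\le\bar q$. Put $H(t)=G'''(t)$. At $\bar x=u/w$ and $\bar q=0$ the expansion
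\begin{equation}\label{order}
H(t)=h\,t^m+O(t^{m+1}),\qquad h\ne0,
\end{equation}
defines the {\it order} $m\ge1$ of the point. In the even class $\sum q_{\alpha\beta}^{m+3}$ is simply the first of $\sum q^4_{\alpha\beta},\sum q^6_{\alpha\beta},\ldots$ with a nonzero prefactor. At $u=w$, where the transition turns discontinuous, we require $h<0$. Otherwise the paramagnet is already unstable at the point itself.

Let $\Sigma$ be the support of $\mu$, joined in the even class with its mirror image under $t\to-t$. If $\Sigma$ consists of finitely many points and intervals ({\it bands}), we call their sequence its {\it pattern}. Points are plateaus of $q(x)$, bands are continuous pieces, and the gaps between them are jumps. Let $r$ be the number of gaps, and let $e$ count how many of the two ends of $\Sigma$ belong to a band. We define $\nu=2r-1+e$.

Our main result holds in a full neighborhood of the critical point, in the space of all couplings of its class.

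(i) The maximum of $F$ is unique.

(ii) Unless it is the paramagnet, it has a pattern, and
\begin{equation}\label{rule}
\nu<m,\qquad\text{or}\qquad \nu=m\ \text{ and the top of $\Sigma$ is }
\begin{cases}\text{in a band}&\text{if }h>0,\\ \text{an isolated point}&\text{if }h<0.\end{cases}
\end{equation}

(iii) Every pattern with $\nu\ge1$ that obeys (\ref{rule}), and is mirror symmetric in the even class, fills open sets of couplings arbitrarily close to the critical point.

For $m=1$ this is the known quartic criterion, now with all higher invariants included. In the even class it gives three glassy phases for $m=3$, $h>0$, four for $m=3$, $h<0$, and seven for $m=5$. The $k$RSB phase with lowest overlap zero first appears at $m=2k-1$ in the Potts class and at $m=4k-1$ in the even class.

We begin the derivation with the structure of a general invariant. Give each edge $l$ a field $\psi_l$ and each vertex $i$ a commuting symbol $\varepsilon_i$ with $\varepsilon_i^2=0$. Let $f=\sum_i\varepsilon_i\prod_{l\ni i}\psi_l$. By Wick's theorem, $I_\Gamma$ is the coefficient of $\prod_i\varepsilon_i$ in
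\[
\frac1n\ln\Big[\exp\Big(\tfrac12\sum_{\alpha\beta}q_{\alpha\beta}\nabla_\alpha\cdot\nabla_\beta\Big)\prod_\alpha e^{f(\psi_\alpha)}\Big]_{\psi=0}.
\]
For $n\to0$ this expression equals $U(t=0,\psi=0)$, where $U$ solves Parisi's equation~\cite{Parisi,Dup}
\[
\partial_tU=-\tfrac12\big(\Delta U+x|\nabla U|^2\big),\qquad e^{U(\rho)}=e^{-\rho\Delta/2}e^f .
\]
The function $Z=e^{t\Delta/2}e^U$ then obeys $\partial_tZ=\frac12(1-x)\,e^{t\Delta/2}(e^U|\nabla U|^2)$, with $Z(\rho)=e^f$. The right side is $1-x$ times a polynomial in $t$ and the coefficients of $Z$. Since the $\varepsilon_i$ are nilpotent, iteration terminates. A graph with $E$ edges therefore gives a finite sum
\begin{equation}\label{iter}
I_\Gamma=\sum_{k\ge1}\int_{0<t_1<\dots<t_k}K_k(t_1,\ldots,t_k)\prod_{i=1}^k[1-x(t_i)]\,dt_i .
\end{equation}
Each $K_k$ is a polynomial, homogeneous of degree $E-k$ by scaling.

Now $G'(t)$ is the derivative of $F$ with respect to $1-x(t)$, and the symmetrized kernels are continuous. Hence $G'$ and $G''$ are polynomials in $t$ and in finitely many ordered integrals $z(t)$ of the type (\ref{iter}), taken over $[0,t]$ or $[t,\rho]$. Each $dz/dt$ is $1-x(t)$ times a polynomial in $t$ and $z$. One more derivative yields
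\begin{equation}\label{G3}
G'''=A(t,z)-B(t,z)\,x(t),\qquad A=u+O(q_1),\quad B=w+O(q_1)\quad(t<q_1),
\end{equation}
with polynomials $A$ and $B$.

We also need the behavior at the origin. Suppose that $\mu$ vanishes on $[0,b)$, and move a small weight $\eta$ to some $t<b$. This creates blocks of size $\eta$ with mutual overlap $t$. Placing the vertices in $j$ different blocks costs a factor $\eta^{j-1}$, so only $j=1,2$ contribute to $G$. Thus
\begin{equation}\label{cuts}
G(t)=\sum_{\text{graphs, cuts}}W\,t^{|{\rm cut}|}\qquad(t<b),
\end{equation}
with coefficients $W$ independent of $t$. It follows that $G'(0)=0$, and that $G$ is an even polynomial on $[0,b)$ in the even class. Such measures are dense, so $G'(0)=0$ for every $\mu$ and every graph. For $\mu=\delta_{\bar q}$ and $\bar q\to0$, only cuts that contain all edges survive. A group of several vertices without internal edges costs an extra factor $\eta$. This leaves the graphs with two vertices and gives the value of $m$ quoted for the even class.

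Uniqueness follows from concavity, as it does for Ising models~\cite{AC}. Let $M(t,s)$ be the second derivative of the last sum in (\ref{F}) with respect to $x(t)$ and $x(s)$. It is symmetric, and it vanishes at $t=0$ because $G'(0)=0$. By (\ref{iter}), $\partial_t\partial_sM$ is a bounded function plus a term $O(\rho)\,\delta(t-s)$. Since $\delta x=\delta L'$ and $\delta L(\rho)=0$, two partial integrations leave no boundary terms. Together with (\ref{alg}) they give
\[
\delta^2F\le-(w-C\rho)\int_0^\rho(\delta L)^2dt .
\]
Here and below $C$ denotes constants that are uniform near the critical point. For small $\rho$ this proves (i).

At the critical point the paramagnet has $G=(u-w)t^3/6+O(t^4)$, and $G'''\approx ht^m$ if $u=w$. So $G<0$ on $(0,\rho]$, and the paramagnet is the maximum. As the couplings approach this point, the maximum tends to $\delta_0$ and its $G$ converges uniformly. Condition (\ref{opt}) then forces $q_1\to0$. In particular $q_1<\rho$, and $G'=0$ on the whole support.

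Next we prove (ii). In the Potts class the origin belongs to the support. Indeed, if the support started at $q_0>0$, then $G'''=A>0$ on $(0,q_0)$. As $G'(0)=G'(q_0)=0$, this would give $G(0)>G(q_0)$, against (\ref{opt}). In the even class we continue $G$ evenly and $x$ oddly to $t<0$. In both classes $G=G_*$ and $G'=0$ at the ends of every gap.

Between the ends of $\Sigma$ define $X=x+G'''/w$. Let $\phi_0=X$, and let $\phi_j$ be the $j$th derivative of $X$ along the equations for $z$, with $x$ held fixed. Each $\phi_j$ is a polynomial in $t$, $z$ and $x$, and $\partial X/\partial x=O(q_1)$ by (\ref{G3}). The chain rule gives
\begin{equation}\label{chain}
d\phi_j=\phi_{j+1}\,dt+d\sigma_j,\qquad |d\sigma_0|\le Cq_1\,dx,\qquad |d\sigma_j|\le C\,dx\quad(1\le j<m).
\end{equation}
In the even class this also holds across $t=0$. Only the $\phi_j$ with even $j$ jump there. By (\ref{cuts}) and density they vanish at $t=0$ when the argument $x$ is set to zero, so their jumps obey the stated bounds.

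By Rolle's theorem $G'''$ has a zero in each gap, and it vanishes inside each interval of $\Sigma$. Every value of $x$ below $q_1$ is thus a limit of values of $X$. Since $X=u/w+O(q_1)$, the same estimate holds for $x$. Consequently $\phi_m$ tends uniformly to $m!\,h/w$ and has the sign of $h$ throughout.

If $X$ were smooth, this would bound its oscillations at once. The difficulty is that the higher invariants feed every jump of $x$ back into $X$ and its derivatives. We control this as follows. Call continuity points $t_0<\dots<t_k$ of $x$ a {\it zigzag} of length $k$ if the increments $\Delta X_i=X(t_{i+1})-X(t_i)$ alternate in sign and satisfy $|\Delta X_i|\ge\Delta x_i$. We claim that {\it the last increment of a zigzag of length $m$ has the sign of $h$}. A zigzag of length $m+1$ is then impossible, because it contains two of length $m$ with opposite last increments.

To prove the claim, write $[\,\cdot\,]_j$ for the divided difference on $t_j,\ldots,t_m$. Let $\theta_i$ equal $0$ at $t_0,\ldots,t_i$ and $1$ at $t_{i+1},\ldots,t_m$. In the recursion that defines the divided differences of $\theta_i$, the two terms never have opposite signs. By induction $[\theta_i]_0$ has the sign $(-1)^{m-1-i}$, and $|[\theta_i]_j|\le(2q_1)^j|[\theta_i]_0|$ for $j<m$. Therefore
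\begin{equation}\label{alt}
[X]_0=\sum_i\Delta X_i\,[\theta_i]_0=\pm\sum_i|\Delta X_i|\,|[\theta_i]_0| ,
\end{equation}
with the sign of the last increment. On the other hand, repeated integration of (\ref{chain}) gives
\[
X(t)=Y(t)+\sum_{j=0}^{m-1}\int_{t_0}^t\frac{(t-s)^j}{j!}\,d\sigma_j(s),\qquad Y^{(m)}=\phi_m .
\]
For $t_i<s<t_{i+1}$, Leibniz' rule bounds the divided difference of $(t-s)^j\theta_i(t)$ by $(4q_1)^j|[\theta_i]_0|$. Hence
\[
|[X]_0-[Y]_0|\le Cq_1\sum_i\Delta x_i\,|[\theta_i]_0|\le Cq_1|[X]_0| .
\]
For small $q_1$ the sign in (\ref{alt}) is thus that of $[Y]_0$. This is an average of $\phi_m/m!$ with positive weight, which proves the claim.

In a gap $G$ is a polynomial, nonconstant because $\phi_m\ne0$. From left to right $G'$ takes the signs $-,+$ and $G''$ the signs $-,+,-$. So $G'''=w(X-x)$ takes the signs $+,-$. At the edge of a band $G''=0$. This adds a sign $-$ in front if a band precedes the gap, and a sign $+$ behind if a band follows it.

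Choose a point of sign $+$ and a later one of sign $-$ in each gap. Add the extra point in the first gap if $\Sigma$ begins with a band, and in the last gap if it ends with one. A step from $+$ to $-$ stays within a gap, so $\Delta X<0=\Delta x$. A step from $-$ to $+$ has $\Delta X>\Delta x$. The points thus form a zigzag, and the number of gaps must be finite. The zigzag has length $\nu$, and it ends upward exactly when the top of $\Sigma$ is in a band. If there is no gap, two points of the single band form an upward zigzag of length $\nu=1$. The claim now gives (\ref{rule}).

We turn to the shape of $q(x)$, taking $u<w$ and $\tau>0$. Fix the trial state by $H(0)=0$ and $G'(\bar q)/\bar q=0$. The implicit function theorem gives a unique solution near $\bar x=u/w$, $\bar q=\tau/(w-u)$, with $\bar x=0$ in the even class. The coefficients of $H=\sum_{j\ge1}a_jt^j$ will be called the dressed couplings. Let $\epsilon$ be the supremum of $|x-\bar x|$ on $[0,q_1)$. We compare the true state, through (\ref{iter}), with the trial state whose top is $q_1$. The equation $G'(q_1)=0$ gives $q_1-\bar q=O(q_1\epsilon)$, and then
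\begin{equation}\label{comp}
G'''=H-w(x-\bar x)+O(q_1\epsilon),\qquad w\phi_1=H'+O(\epsilon).
\end{equation}
As the values of $x$ are limits of values of $X$, it follows that $\epsilon\le C\max_{[0,\bar q]}|H|$.

Now approach the critical point in such a way that $H(\bar qs)/\delta$ tends to a nonzero polynomial $p(s)$, for a suitable scale $\delta>0$. Every approach has a subsequence of this kind. Let $J=[0,1]$ in the Potts class and $J=[-1,1]$ in the even class. The functions $w[x(q_1s)-\bar x]/\delta$ are monotone and bounded on the interior of $J$. Along a further subsequence they converge almost everywhere to a nondecreasing $\xi(s)$, while $[G(q_1s)-G_*]/(\delta q_1^3)$ converges with two derivatives to a function $g(s)$. By (\ref{opt}) and (\ref{comp}),
\begin{equation}\label{nf}
g'''=p-\xi,\qquad g\le0,\qquad\int g\,d\xi=0,\qquad g=g'=0\ \text{ at both ends of }J .
\end{equation}
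Let $P$ be a primitive of $p$. Then $\Lambda=P-g''$ is convex. For convex $\Psi$ we have $\int(P-\Lambda)\Psi\,ds=\int g\,d\Psi'\le0$, with equality for $\Psi=\Lambda$. These conditions, familiar from convex regression~\cite{GJW}, say that $\Lambda$ is the best approximation of $P$ in $L^2(J)$ by a convex function. The solution of (\ref{nf}) is therefore unique, and for almost every $s$
\begin{equation}\label{scal}
x(q_1s)=\bar x+\frac\delta w\,[\Lambda'(s)+o(1)] .
\end{equation}
In this limit the higher invariants enter only through the dressed couplings.

Call a solution of (\ref{nf}) {\it regular} if the zero set of $g$ consists of finitely many points and bands, equals the support of $d\xi$ together with the ends of $J$, and has $g''<0$ at its isolated points and $p'>0$ on its bands. Its pattern is then the exact pattern of $\mu$ close to the critical point. Indeed, the rescaled support lies near the zero set of $g$ and comes close to each point of it. Near an isolated point $G$ is strictly concave, so there is just one support point. Near a band $\phi_1>0$ by (\ref{comp}). No gap fits there, since $X$ decreases somewhere in every gap.

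To prove (iii) we construct a regular solution for any given pattern. For a single band take $p=s$. Otherwise choose a set $\Sigma_0\subset J$ with this pattern that contains both ends of $J$, and is symmetric in the even class. Put $g=0$ on $\Sigma_0$. In each gap solve $g''''=p'$ with $g=g'=0$ at both ends. Call an end of a gap {\it inner} if it is not an end of $J$. There are $\nu-1$ inner ends, and at each of them we impose $g''=0$. These homogeneous linear conditions have a nonzero solution $p'$ of degree at most $\nu-1$.

We count its zeros, as is done for Angelesco polynomials~\cite{NS}. In a gap with $k$ inner ends, Rolle's theorem gives $k+1$ zeros of $g'''$, and $k$ zeros of $p'$ between them. This accounts for $\nu-1$ zeros. So $p'$ has degree exactly $\nu-1$, has no other zeros, and is unique up to a factor. In particular it is even in the even class. Moreover $g$ has no further zero in a closed gap, counting multiplicity, since that would give $p'$ one more.

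A gap between two inner ends contains two simple zeros of $p'$. We can therefore take $p'>0$ at all inner ends and on all bands. If there is no inner end, we take $p'=-1$. Between an inner end and the nearest zero of $g'''$ we have $g''''>0$. Hence $g'''<0$ at a left inner end of a gap and $g'''>0$ at a right one. It follows that $g<0$ in the gaps, that $g''<0$ at an isolated end of $J$, and that $\xi=p-g'''$ jumps upward at all inner ends. The leading coefficient of $p'$ is positive if the top of $\Sigma_0$ is in a band, and negative otherwise.

Finally, replace $g''=0$ by $g''=-\eta$ at the isolated inner points, keeping the leading coefficient fixed. The linear system is nonsingular, because the homogeneous one has no solution of lower degree. For small $\eta>0$ the signs found above persist. With $p(0)=0$ we have obtained a regular solution, where $p=\sum_jp_js^j$ has degree $\nu$.

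It remains to realize this $p$ in (\ref{F}). The invariant $\sum q^j_{\alpha\beta}$ adds a multiple of $t^j$ to $G$, whatever $\mu$ is. Fix $\bar x$ at the critical value of $u/w$ and take a small $\bar q$. The prefactors with $2\le j\le m+2$ can then be chosen so that this trial state solves its two equations and $a_j=\delta\,p_j\bar q^{-j}$ for $1\le j<m$. Only even powers are needed in the even class. For $\nu<m$ we take $\delta=\bar q^{\,m-1/2}$. For $\nu=m$ we take $\delta=h\bar q^{\,m}/p_m$, which is positive by (\ref{rule}). As $\bar q\to0$, the couplings tend to their critical values and $H(\bar qs)/\delta\to p$. The pattern is therefore attained. The same holds for every sufficiently small perturbation of these couplings, so it fills an open set.

For $u=w$, fix $\bar x$ slightly below $1$ and retune the same prefactors at $\bar q=0$. This gives a nearby critical point with $u<w$, of the same order and with $h<0$. Its paramagnet has $G'''=ht^m[1+O(t)]-w(1-\bar x)[1+O(t)]<0$, so the same cutoff $\rho$ serves and the preceding argument applies. This completes the proof of (iii).

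As an application, consider the zero of the quartic prefactor studied in Ref.~\cite{NvD}. It is the even point with $m=3$. In the notation used there, $F$ contains $y_1\langle q^4\rangle/8+y_6\langle q^6\rangle/6$, so that $a_3\to20y_6$. The scaling variable is $y_4=a_1/(6\bar q^2)$. Here $a_1/3$ is the shifted quartic coupling of that work, completed by terms of order $\tau^2$ that matter at this accuracy. With $\kappa=y_4/|y_6|$ we may take $P=\frac35\kappa s^2\pm s^4$, where the sign is that of $y_6$.

For $y_6>0$, Eq.~(\ref{nf}) is solved by $g=(1-s^2)^2(3\kappa+4+2s^2)/60$ when $\kappa<-2$. For $-2<\kappa<0$ it is solved by $g=(s^2-b^2)^3/30$ on $|s|<b=\sqrt{-\kappa/2}$ and $g=0$ elsewhere. For $\kappa>0$ it is solved by $g=0$. These are the EA phase, the SG phase with nonzero lowest overlap, and the ordinary SG phase, in agreement with Ref.~\cite{NvD}.

For $y_6<0$ the solutions on $s\ge0$ are
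\begin{equation}\label{diag}
\begin{array}{lll}
\text{EA}&\kappa<\frac43:& g=(1-s^2)^2(3\kappa-4-2s^2)/60,\\[3pt]
\text{1RSB}&\frac43<\kappa<2:& g=s^2(1-s)^2(3\kappa-6-4s-2s^2)/60,\\[3pt]
\text{1-FRSB}\quad&2<\kappa<10:\quad& g=-(s-b)_+^3(1-s)^2(s+3b+2)/30,\\[3pt]
\text{SG}&\kappa>10:& g=0,
\end{array}
\end{equation}
where now $b=\frac12(\sqrt{\kappa-1}-1)$. Each is checked by substitution in (\ref{nf}). The 1RSB phase has $\xi=(3\kappa-4)/5$. In the 1-FRSB phase $p'\ge\frac{12}5(1-b)(1+3b)$ on the band, and $\xi$ jumps by $\frac25(1-b)^2(2b+1)$ at its edge. All these solutions are regular, and by (\ref{rule}) no further phase can hide on their boundaries.

This differs from Ref.~\cite{NvD}, where SG~$III$ is the static phase for $1<\kappa<10$. That function jumps directly from its continuous part, and it is not the maximum. The EA phase survives up to $\kappa=4/3$, and a static 1RSB phase follows. Beyond $\kappa=2$ the continuous part ends in a plateau before the jump, as in the spherical 1-FRSB phase~\cite{CL}.

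At the zero of the cubic prefactor concavity is lost. Here we restrict ourselves to the quartic theory of Ref.~\cite{NvD}, in which $u=0$ and the last sum in (\ref{F}) is
$[\,y_1\sum q_{\alpha\beta}^4+y_2\sum q^2_{\alpha\beta}q^2_{\alpha\gamma}+y_3\,{\rm tr}\,q^4\,]/8n$.
We take $y_1>0$ and $y_3<-y_1$ as in that work, and $y_2\ge0$. Put $x_*=\sqrt{-y_1/y_3}<1$. Equation (\ref{alg}) gives
\begin{equation}\label{quart}
G''=\tau-\tfrac12y_2\langle q^2\rangle-wL+\tfrac32(y_1t^2+y_3L^2),\qquad
G'''=3y_1t-Bx,\qquad B=w-3y_3L .
\end{equation}
Since $t\le L\le q_1$ below $q_1$, the condition $G'(q_1)\ge0$ yields $q_1=O(|w|+|\tau|^{1/2})$, so the cutoff plays no role. The origin is in the support, because $G'''>0$ where $x=0$.

In a gap $(a,b)$ one has $G-G_*=(y_1+y_3x^2)(t-a)^2(t-b)^2/8$, which requires $x\ge x_*$. At the midpoint $G'''=0$, so $B>0$ from there on. Then $dG'''=3(y_1+y_3x^2)dt-B\,dx$ is nonpositive beyond the midpoint and negative beyond $b$. Hence $G<G_*$ for $t>b$, and every gap ends at $q_1$.

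On a band starting at the origin, $Bx=3y_1t$ and $B^2=B(0)^2+9y_1|y_3|t^2$. As $x$ must increase, $B(0)>0$ and $x<x_*$. An adjacent gap would have $G''(a)=0$, hence $x=x_*$ and $G'''=0$. But then $x$ could not jump at $a$, a contradiction. The only glassy maxima are thus SG and 1RSB with lowest overlap zero. For $w\ge0$ the midpoint condition fails, and only SG remains.

For $w<0$ we measure overlaps in units of $w/3y_3$ and $\tau$ in units of $w^2/9|y_3|$. Let $D=2x-x^2-x_*^2$ and $\lambda=y_2/|y_3|$. Matching $G''$ and $G'''$ at the midpoint gives the 1RSB states, for $x_*\le x<1$,
\[
q_1=\frac{2x}D,\qquad
\tau=\frac{(x^2-x_*^2)(x^2-3x_*^2)+4\lambda x^2(1-x)}{2D^2}-\frac32 .
\]
Let $S=x^3-3x_*^2x+2x_*^2$, which is positive in this range. Then $\langle q^2\rangle=(1-x)q_1^2$ has the derivative $-4xS/D^3<0$, and
\begin{equation}\label{slope}
2\frac{d\tau}{d\langle q^2\rangle}=\lambda-1+2x_*^2+\frac{x_*^2(1-x)}{xS}\big[x(2x^2-x+2)-3x_*^2(2x-1)\big].
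\end{equation}
The bracket is clearly positive for $x\le\frac12$, and it is at least $2x(1-x)(2x+1)$ otherwise. At $x=x_*$ this branch joins the SG states $L=1+\sqrt{d+x_*^2t^2}$, along which $\langle q^2\rangle$ and $\tau$ increase with $d>0$. The branch starts at $x=1$ and $\tau_g=-w^2/9|y_1+y_3|$ in the original units. The paramagnet obeys (\ref{opt}) only for $\tau\le\tau_g$.

By (\ref{slope}), $\tau$ increases along the whole curve if and only if
\begin{equation}\label{bound}
y_2\ge|y_3|-2y_1 .
\end{equation}
In that case there is exactly one candidate at each $\tau$, and the static diagram of Ref.~\cite{NvD} gives the global maximum. Otherwise $\tau$ decreases at first. The maximum of $F$ is convex in $\tau$ with slope $\langle q^2\rangle/2$, so equilibrium cannot follow that part and $\langle q^2\rangle$ jumps. Such a jump carries a negative latent heat and is unphysical~\cite{GKS,HR}. For $y_2\ge0$, Eq.~(\ref{bound}) is therefore the bound that was left unspecified in Ref.~\cite{NvD}.

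It is natural to ask whether an Ising magnet can cross these two zeros. Take $N$ spins with a reversal symmetric Hamiltonian and any quenched disorder. Couple independent replicas by a source $j_{\alpha\beta}$. The linked cluster expansion reads
\[
\frac1N\overline{\ln\Big\langle\exp\sum_{\alpha<\beta}j_{\alpha\beta}\sum_is_i^\alpha s_i^\beta\Big\rangle}
=\frac{\chi_2}4\,{\rm tr}\,j^2+\frac{\chi_3}6\,{\rm tr}\,j^3+\frac{\chi_4}{48}\sum_{\alpha\beta}j_{\alpha\beta}^4+\cdots,
\]
where the dots contain the other quartic invariants and higher orders. Here $N\chi_k=\overline{{\rm tr}\,{\cal C}^k}$ for $k=2,3$, with the positive matrix ${\cal C}_{il}=\langle s_is_l\rangle$. Further, $N\chi_4$ is the averaged sum of squares of all connected four-spin correlations. In the Legendre transform the cubic term generates $\sum_{\alpha\ne\beta}[(q^2)_{\alpha\beta}]^2$, which affects only $y_2$ and $y_3$. Hence
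\[
w=\chi_3/\chi_2^3>0,\qquad y_1=\chi_4/6\chi_2^4>0 .
\]
The cubic formula is of the kind derived by Parisi and Rizzo~\cite{PR}. In the exact potential these couplings can tend to zero in a limit, but they cannot become negative. This suggests that the sign changes estimated in Ref.~\cite{NvD} come from its variational approximation. The argument does not constrain the Potts class, where the quartic combination does change sign~\cite{GKS}.

Our classification concerns statics in zero field, within mean field theory and the Parisi scheme. It does not address fluctuations or dynamics. The point $w=0$ has been solved at quartic order only.

In conclusion, the order $m$ and the sign of $h$ determine exactly which glassy phases meet at a multicritical point with $w>0$, whatever the other invariants are. The list is given by (\ref{rule}) and the order parameter by (\ref{scal}). For the cluster glass free energy, SG~$III$ is replaced by the sequence (\ref{diag}), and the diagram near $w=0$ holds under the condition (\ref{bound}).

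\end{document}
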